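\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\spa}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Convexity of contact dimensions and identifiability]{On the convexity of contact dimensions and the identifiability of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $n$-dimensional variety $X$ which spans $\PP^r$ and is not uniruled by lines. Ballico, Bernardi and Chiantini showed that $X$ is not weakly $k$-defective, and so is $k$-identifiable, as soon as $\dim\sigma_{k+n-1}(X)=(k+n-1)(n+1)-1<r$. We give a short proof, which needs no structure theory of contact loci: by the Grassmann formula, the dimension of the tangential contact locus is a convex function of the number of points. The same proof covers Segre and Segre-Veronese varieties.
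\end{abstract}

\maketitle

\section{Introduction}

A tensor is identifiable when it has only one shortest expression as a sum of tensors of rank $1$. The notion makes sense for any integral non-degenerate variety $X\subset\PP^r$, which we take over an algebraically closed field of characteristic $0$. One calls $X$ \emph{$k$-identifiable} if the general point of the secant variety $\sigma_k(X)$ lies in the span of exactly one set of $k$ points of $X$. Tensors and partially symmetric tensors correspond to Segre and Segre-Veronese varieties.

The geometric approach to the problem, due to Chiantini, Ciliberto and Ottaviani (\cite{cc1,cc2,co}), looks at the locus along which the span of $k$ general tangent spaces is tangent to $X$. Call $t_k$ the dimension of this locus at the $k$ chosen points. If $t_k=0$, then $X$ is $k$-identifiable. As in \cite[Definition 3.1]{bbc}, we call $X$ \emph{weakly $k$-defective} if $t_k>0$. Our aim is a simple proof of the main theorem of Ballico, Bernardi and Chiantini, \cite[Theorem 5.1]{bbc}.

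\begin{theorem*}[see Theorem \ref{main}]
Suppose that the integral non-degenerate variety $X\subset\PP^r$, of dimension $n$, is not uniruled by lines. If $k\geq1$ and
$$\dim\sigma_{k+n-1}(X)=(k+n-1)(n+1)-1<r,$$
then for all $j\leq k$ the variety $X$ is not weakly $j$-defective, and it is $j$-identifiable.
\end{theorem*}

The plan in \cite{bbc} is to show that the sequence $t_j$, once positive, increases strictly, while it cannot reach $n$. The work lies in the strict increase, \cite[Lemma 3.5]{bbc}. It rests on the description of contact loci in \cite[Proposition 3.9]{cc3}, which divides them into an irreducible and a reducible type and computes their linear spans. The reducible type then requires \cite[Proposition 2.5]{cc2} and an induction on the spans of the components. Segre varieties are treated by further arguments.

Casarotti and Mella extended the theorem to all varieties with generically finite Gauss map (\cite[Lemma 20 and Corollary 22]{cm}), by a proof which starts from \cite[Lemma 3.5]{bbc}. For the same varieties, Massarenti and Mella deduce $k$-identifiability from $\dim\sigma_{k+1}(X)=(k+1)(n+1)-1$ (\cite[Theorem 1.5]{mm}). Their argument also uses the description in \cite{cc3}, and their statement does not include the vanishing of $t_k$. We do not recover this larger range of identifiability.

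We keep the plan of \cite{bbc}, but replace the whole study of the components of contact loci, and of their spans, by the inequality
$$t_{j+1}-t_j\ \geq\ t_j-t_{j-1}$$
(see Lemma \ref{convex}). It is the Grassmann formula for two subspaces of a single tangent space of $X$. Since $t_1=0$, the strict increase follows at once. The results of \cite{bbc} on Segre and Segre-Veronese varieties come out of the same proof (see Corollary \ref{segre}).

The identity \eqref{meet} between spans of tangent spaces, from which we start, is already used in \cite[Lemmas 16(ii) and 20]{cm}. Our contribution is to apply it to the tangent spaces of the contact loci, where it suffices by itself. We have not found the resulting inequality in the literature. It has analogues in the convexity of the defects of higher Gauss maps, which Furukawa and Ito obtain by comparing nested contact loci at a point (\cite[Lemma 3.1]{fi}), and in the Palatini--Zak inequality for secant defects (\cite[Chapter V]{z}).

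In \cite{cc1}, and in the introduction of \cite{bbc}, weak defectivity refers instead to the contact locus of a general tangent \emph{hyperplane}, which may be larger. In the last section we show that the theorem is also true in this stronger sense. That section is not needed for Theorem \ref{main}.

\section{General notation}

Write $\PP^r=\PP(V)$, and let $X\subset\PP^r$ be integral and non-degenerate, of dimension $n\geq1$. The secant variety $\sigma_j(X)$ is the closure of the union of the spans $\spa{A}$ of the sets $A\subset X$ of $j$ points. We say that $X$ is \emph{uniruled by lines} if its general point lies on a line contained in $X$.

For $x\in\Xr$ we denote by $\Theta_x$ the Zariski tangent space, of dimension $n$, and by $T_x\subset V$ the cone over the embedded tangent space, of dimension $n+1$. The \emph{Gauss map} and its differential are
$$\gamma\colon\Xr\to\Gr(n+1,V),\quad x\mapsto T_x,\qquad\quad d\gamma_x\colon\Theta_x\to\Hom(T_x,V/T_x).$$
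For a finite set $A\subset\Xr$ put
$$M_A:=\sum_{x\in A}T_x,\qquad C(A):=\{y\in\Xr: T_y\subset M_A\}.$$
Let $U_j\subset\Xr^j$ be the open set of all $(x_1,\dots,x_j)$ such that the sum $T_{x_1}+\dots+T_{x_j}$ is direct.

Besides generic smoothness, we use three classical facts.
\begin{itemize}
\item \emph{Terracini's lemma} (\cite[Corollary 1.11]{a}). For a general set $A\subset X$ of $j$ points and a general $q\in\spa{A}$, the embedded tangent space to $\sigma_j(X)$ at $q$ is $\PP(M_A)$.
\item \emph{Linearity of Gauss fibers} (\cite[Theorem I.2.3]{z}). The closure of a general fiber of $\gamma$ is a linear space.
\item \emph{The trisecant lemma} (\cite[Proposition 2.6]{cc1}). For a general set $A\subset X$ of $j\leq r-n$ points, $\spa{A}\cap X=A$.
\end{itemize}

\section{Contact loci and identifiability}

In this section we fix an integer $m\geq1$ such that
\begin{equation}\label{hyp}
\dim\sigma_m(X)=m(n+1)-1<r.
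\end{equation}
By Terracini's lemma, $m$ general spaces $T_x$ are in direct sum and do not span $V$. Hence for all $j\leq m$ the set $U_j$ is non-empty and $\dim\sigma_j(X)=j(n+1)-1$.

\begin{definition}
The \emph{tangential contact locus} of $A$ is the closure of the union of the irreducible components of $C(A)$ which meet $A$. For a general set $A$ of $j$ points we call $t_j$ its dimension, and we say that $X$ is \emph{weakly $j$-defective} if $t_j>0$.
\end{definition}

We first express $t_j$ by linear algebra. For $x\in A$ consider the vector space
$$K_x(A):=\{v\in\Theta_x:\ \text{the image of } d\gamma_x(v) \text{ is contained in } M_A/T_x\}.$$

\begin{lemma}\label{kernel}
If $A$ is a general set of $j\leq m$ points, then $t_j=\dim K_x(A)$ for every $x\in A$.
\end{lemma}

\begin{proof}
Write $A=\{x_1,\dots,x_j\}$ and $N=T_{x_2}\oplus\dots\oplus T_{x_j}$, and consider the morphism
$$\phi\colon U_j\to\Gr(j(n+1),V)\times\Xr^{j-1},\qquad (x_1,\dots,x_j)\mapsto(M_A,x_2,\dots,x_j).$$
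Its fiber through $(x_1,\dots,x_j)$ is identified with $\{y\in C(A):T_y\cap N=0\}$, an open neighborhood of $x_1$ in $C(A)$. When $x_1$ moves in the direction $v$ and the other points stay fixed, the derivative of $M_A=T_{x_1}\oplus N$ is the element of $\Hom(M_A,V/M_A)$ which is zero on $N$ and is induced by $d\gamma_{x_1}(v)$ on $T_{x_1}$. Thus $\ker d\phi=K_{x_1}(A)$. By generic smoothness, for general $A$,
$$\dim_{x_1}C(A)=\dim K_{x_1}(A)=\dim U_j-\dim\overline{\phi(U_j)}.$$
By symmetry the same holds at each $x_i$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{convex}
For $2\leq j\leq m-1$ we have $t_{j+1}-t_j\geq t_j-t_{j-1}$.
\end{lemma}

\begin{proof}
Take a general set of $j+1$ points, write it as $B\cup\{y,z\}$ with $\sharp(B)=j-1$, and fix $x\in B$. The sum $M_B+T_y+T_z$ is direct, so
\begin{equation}\label{meet}
M_{B\cup\{y\}}\cap M_{B\cup\{z\}}=M_B.
\end{equation}
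From the definition of $K_x$ we get
\begin{align*}
K_x(B\cup\{y\})\cap K_x(B\cup\{z\})&=K_x(B),\\
K_x(B\cup\{y\})+K_x(B\cup\{z\})&\subset K_x(B\cup\{y,z\}).
\end{align*}
All four sets of points are general. Hence Lemma \ref{kernel} and the Grassmann formula give $2t_j-t_{j-1}\leq t_{j+1}$.
\end{proof}

The link with identifiability is well known (\cite[Proposition 2.4]{co}, \cite[Proposition 14]{cm}). We include the standard argument for completeness.

\begin{proposition}\label{ident}
If $j\leq m$ and $t_j=0$, then $X$ is $j$-identifiable.
\end{proposition}

\begin{proof}
Call \emph{decomposition} of $q$ a set $A\subset X$ of $j$ points with $q\in\spa{A}$. If $q\notin\sigma_{j-1}(X)$, these points are linearly independent. The pairs $(A,q)$ with $A$ independent and $q\in\spa{A}$ form an irreducible variety of dimension $j(n+1)-1=\dim\sigma_j(X)$, so no proper closed subset of it dominates $\sigma_j(X)$. Note also that $j\leq r-n$. Hence there is a dense open set $W\subset\sigma_j(X)$ whose points all have the same finite number of decompositions, and such that \emph{every} decomposition $A$ of a point $q\in W$ has the following general properties: $A\subset\Xr$, the tangent space to $\sigma_j(X)$ at $q$ is $\PP(M_A)$, the points of $A$ are isolated in $C(A)$, and $\spa{A}\cap X=A$.

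Suppose that the number of decompositions is at least $2$, and fix a decomposition $A$ of a point of $W$. Each $q\in\spa{A}\cap W$ has a decomposition $B\neq A$. Then $M_B=M_A$, so $B$ consists of isolated points of $C(B)=C(A)$. Only finitely many sets $B$ can therefore occur. Their spans cover a dense subset of $\spa{A}$, so one of these spans contains $\spa{A}$. This gives $A\subset\spa{B}\cap X=B$, a contradiction.
\end{proof}

\section{The main theorem and its application to tensors}

\begin{theorem}\label{main}
Suppose that the integral non-degenerate variety $X\subset\PP^r$, of dimension $n$, is not uniruled by lines, or more generally that its Gauss map is generically finite. If $k\geq1$ and
$$\dim\sigma_{k+n-1}(X)=(k+n-1)(n+1)-1<r,$$
then for all $j\leq k$ the variety $X$ is not weakly $j$-defective, and it is $j$-identifiable.
\end{theorem}

\begin{proof}
If $X$ is not uniruled by lines, then $\gamma$ is generically finite by the linearity of Gauss fibers. Since $C(\{x\})$ is the fiber of $\gamma$ through $x$, we have $t_1=0$.

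Condition \eqref{hyp} holds for $m=k+n-1$. For a set $A$ of $m$ points, $C(A)$ lies in the proper subspace $\PP(M_A)$, which does not contain $X$. So $t_m\leq n-1$.

Suppose that $t_j>0$ for some $j\leq k$. Then $t_i-t_{i-1}\geq1$ for some $i$ with $2\leq i\leq j$. By Lemma \ref{convex} all the later differences are at least $1$ as well, and
$$t_m\geq t_j+(m-j)\geq 1+(n-1)=n,$$
a contradiction. Hence $t_j=0$, and $X$ is $j$-identifiable by Proposition \ref{ident}.
\end{proof}

The form of the statement with the Gauss map is due to Casarotti and Mella (\cite[Corollary 22]{cm}). It contains Theorems 5.3, 5.6 and 5.9 of \cite{bbc}, as follows.

\begin{corollary}\label{segre}
Let $X\subset\PP^r$ be the Segre-Veronese embedding of $\PP^{n_1}\times\dots\times\PP^{n_s}$ of multidegree $(d_1,\dots,d_s)$, where $s\geq2$ and all $n_i,d_i\geq1$, and put $n=\sum n_i$. If $\dim\sigma_{k+n-1}(X)=(k+n-1)(n+1)-1<r$, then for all $j\leq k$ the variety $X$ is not weakly $j$-defective, and it is $j$-identifiable.
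\end{corollary}

\begin{proof}
The pull-back by $\gamma$ of the Pl\"ucker line bundle is $\omega_X(n+1)$. Its degree on the $i$-th factor is $(n+1)d_i-n_i-1\geq n-n_i>0$. So it is ample, and $\gamma$ is finite.
\end{proof}

\section{Contact loci of hyperplanes}

We end with the version for weak defectivity in the sense of \cite{cc1}. The proof does not use Lemmas \ref{kernel} and \ref{convex}, but again it comes down to intersecting partial sums of a direct sum. The inclusion \eqref{span} below is a form of the classical biduality theorem (compare Terracini's theorem in \cite[Theorem 1.1]{cc1}). We prove it because we need it for hyperplanes which are not general.

\begin{theorem}\label{hyperplane}
Suppose that $X$ is not uniruled by lines and that \eqref{hyp} holds for $m=k+n-1$. Let $A\subset X$ be a general set of $j\leq k$ points and $H$ a general hyperplane containing $\PP(M_A)$. Then the points of $A$ are isolated in the locus where $H$ is tangent to $X$.
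\end{theorem}

\begin{proof}
By the Lefschetz principle we may work over $\CC$. For $h\in V^*$ let $\Sigma_h\subset\Xr$ be the zero scheme of the section $y\mapsto h|_{T_y}$. For $s\leq m$ put
$$P_s:=\{(x_1,\dots,x_s,h)\in U_s\times V^*:\ h|_{T_{x_i}}=0\text{ for all } i\}.$$
This is a vector bundle of positive rank over $U_s$, smooth and irreducible of dimension $r+1-s$. The fiber over $h$ of the projection $\pi_s\colon P_s\to V^*$ is the scheme $(\Sigma_h)^s\cap U_s$.

Let $L_i\subset T_{x_i}$ be the cone over the embedded Zariski tangent space to $\Sigma_h$ at $x_i$; it depends only on $x_i$ and $h$. Let $\nu_s+1$ be the minimum of $\dim L_i$ on $P_s$, which is the same for all $i$. Call a point of $P_s$ \emph{good} if all the $L_i$ have this dimension. The good points form a dense open set, on which $\dim\ker d\pi_s=s\nu_s$. By the constant rank theorem, at a good point $\Sigma_h$ is smooth of dimension $\nu_s$ at each $x_i$. Call $\Sigma^i$ its component through $x_i$. We must show that $\nu_j=0$.

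We claim that at every good point
\begin{equation}\label{span}
\Sigma^1\subset\PP(L_1\oplus\dots\oplus L_s).
\end{equation}
Let $F\subset V$ be the annihilator of the image of $d\pi_s$, so that $\dim F=s(\nu_s+1)$. Along any arc in $P_s$, with $x_i$ lifted to $V$, we have $h(x_i)=0$ and $h(\dot x_i)=0$, hence $\dot h(x_i)=0$. Thus $x_i\in\PP(F)$. By the constant rank theorem, $\pi_s$ maps a small neighborhood of our point onto a submanifold of $V^*$, and $F$ is the annihilator of its tangent space at $h$. So $F$ does not change when the $x_i$ move slightly in $\Sigma_h$. It follows that $\Sigma^i\subset\PP(F)$, and then $L_i\subset F$, for all $i$. Comparing dimensions we get $F=\bigoplus L_i$, which proves \eqref{span}.

Forgetting a point maps $P_{s+1}$ to $P_s$, so $\nu_s\leq\nu_{s+1}$. Moreover $\nu_m\leq n-1$, since $X$ is non-degenerate. Suppose that $\nu_j>0$. The sequence $\nu_j,\dots,\nu_m$ has at least $n$ terms, so $\nu_s=\nu_{s+1}>0$ for some $s<m$. Take a general point of $P_{s+1}$. Forgetting any one of $x_2,\dots,x_{s+1}$ gives a good point of $P_s$. As $L_1,\dots,L_{s+1}$ are in direct sum, \eqref{span} yields
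$$\Sigma^1\subset\bigcap_{l=2}^{s+1}\PP\Big(\bigoplus_{i\neq l}L_i\Big)=\PP(L_1).$$
Both $\Sigma^1$ and $\PP(L_1)$ have dimension $\nu_s>0$. So $X$ contains the linear space $\PP(L_1)$ through its general point $x_1$, a contradiction.
\end{proof}

\end{document}
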